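# Optimal multimedia fingerprinting codes with efficient tracing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct binary fingerprinting codes for $M$ users that identify every member of an averaging coalition of size at most $t$, in time polynomial in $t$ and $\log M$. With vanishing error probability, the length is $(2+o(1))\log\binom Mt/\log t$. This is optimal including the constant, and we also attain the sharp threshold under Gaussian noise. With zero error, the length is $n=O(\log\binom Mt/\log t)$ and the code tolerates adversarial noise of norm $\Omega(\sqrt n/t)$. Both orders are optimal. The first result closes the algorithmic gap in non-adaptive quantitative group testing, answering a question of Hahn-Klimroth and Müller. The second answers a question of Vorobyev.

## 1. Introduction

A code of length $n$ gives each of $M$ users a word $c_u\in\{0,1\}^n$. A *coalition* is a set $X$ of users with $1\le |X|\le t$. After the averaging attack, the detector obtains
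$$y=\frac1{|X|}\sum_{u\in X}c_u+e,$$
where $e$ is noise. The detector does not know $|X|$. The basic problem is to make $n$ as small as possible while tracing $X$ quickly. When $e=0$ and $|X|$ is known, this is non-adaptive coin weighing with a spring scale, also called quantitative group testing.

Throughout, $2\le t\le M/2$, logarithms are binary, and
$$\Lambda=\log\binom Mt,\qquad t\log(M/t)\le\Lambda\le t\log(\mathrm eM/t).$$
Asymptotics are for $t\to\infty$, uniformly in $M$.

### Previous results

**Multimedia IPP codes.** Jiang, Cheng, Miao and Wu [1] introduced strong multimedia IPP codes, which identify one colluder in time $O(nM)$. Like separable codes and multimedia IPP codes [2], they use only whether each $y_i$ is $0$, $1$ or in between. Any such code gives a single-user tracing family on $2n$ points. By Csűrös and Ruszinkó [3], it therefore has length $\Omega(t\log M)$ when $M$ is large in terms of $t$.

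**Zero error.** Using the actual values of $y$, random coding gives length $(4+o(1))\Lambda/\log t$ for coin weighing [4, 5]. Bshouty and Mazzawi [6] obtained length $O(t\log M/\log t)$ for arbitrary weights. Vorobyev [7] obtained rate $\Omega(\log t/t)$ against averaging with adversarial noise of norm of order $\sqrt n/t^2$. These results supply no efficient decoder, and Vorobyev asked for a code of optimal rate that has one.

For $M\ge t^{1+\Omega(1)}$, the efficiently decodable zero-error codes we know of, such as BCH codes (see [8]), have length $\Omega(t\log M)$. Efficient optimal schemes were known when $t$ is proportional to $M$ [9, 10] and when queries are adaptive [11].

**Vanishing error.** For $t=M^\theta$, the noiseless threshold is $(2+o(1))\frac{1-\theta}{\theta}t$. The lower bound is due to Djackov [12], and exhaustive search attains it [13, 14]. Hahn-Klimroth and Müller [15] (see also [16]) gave a $\mathrm{poly}(M)$-time algorithm within a factor $4\frac{1+\sqrt\theta}{1-\sqrt\theta}+o(1)$ of the threshold. They asked whether an efficient scheme can attain it.

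### New results

Call a random code *efficient* if sampling its description, computing any codeword, and tracing each take time $\mathrm{poly}(t,\log M)$. Arithmetic on noisy real inputs has unit cost.

**Theorem 1 (sharp threshold).** Fix $0<\varepsilon<1$. Let the entries of $e$ be independent $N(0,\sigma^2/t^2)$ variables, where $0\le\sigma^2\le t^{1-\varepsilon}$. If $\sigma>0$, assume $M\le 2^t$. Put
$$n^*=\frac{2\log\binom Mt}{\log\big(t/(1+\sigma^2)\big)}.$$

(a) There is an efficient random code of length at most $(1+o(1))n^*$ with which each fixed coalition is recovered exactly with probability $1-o(1)$.

(b) Every code with this recovery guarantee, efficient or not, has length at least $(1-o(1))n^*$.

**Theorem 2 (zero error, adversarial noise).** There are absolute constants $C,c>0$ such that, for all $2\le t\le M/2$, there is an efficient random code of length $n\le C\Lambda/\log t$ with the following property. With probability at least $0.9$ over the choice of code, a deterministic tracing algorithm outputs $X$ for **every** coalition $X$ and **every** $e$ with $\|e\|_2\le c\sqrt n/t$.

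Both bounds in Theorem 2 are optimal up to constants. Counting possible outputs gives $(t+1)^n\ge\binom Mt$. Also, two $t$-sets differing in one user have averages at distance at most $\sqrt n/t$, so no code tolerates noise of norm $\sqrt n/(2t)$.

**Theorem 3 (general linear attacks).** There is an efficient random code of length at most
$$(2+o(1))\frac{t\log M}{\log t}+O(t)$$
such that, for each fixed coalition $X$, the following holds with probability $1-o(1)$. Every rational vector $\lambda$ supported in $X$ is recovered from $\sum_u\lambda_uc_u$, in time polynomial in $t$, $\log M$ and the input bit length.

Here $n\ge t$ is necessary by linear algebra. With Theorem 1(b), this shows that the length in Theorem 3 always has optimal order, and has the optimal constant when $M=t^{\omega(1)}$.

We do not derandomize the constructions, and we do not determine the best constant in the zero-error problem.

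### Method and standard tools

The main tool is Lemma 4. It simulates integer weights of size nearly $\sqrt t$ by binary words, with negligible overhead and no interference between different weighted sums. Obtaining large weights from binary queries goes back to [9, 10] and is used in [11]. Our version uses lines through a point, as in majority-logic decoding.

We combine it with three known ideas: hashing followed by algebraic decoding (compare [17]), tree search for group testing [18, 19], and expander decoding [20, 21].

Random polynomials over finite fields give $r$-wise independent uniform functions from $[M]$ to a set of prime-power size $T$, computable in time $\mathrm{poly}(r,\log M,\log T)$. We also use randomized polynomial-time prime generation and root finding over prime fields. Every decoder is stopped if it exceeds its polynomial time bound. Unmarked norms are Euclidean.

## 2. Simulating integer weights

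Let $q\ge2$ be a power of two, and let $H$ be a $q\times q$ Sylvester–Hadamard matrix with columns $H_a$. Define
$$\eta(a)=\Big(\tfrac{\mathbf 1+H_a}2,\tfrac{\mathbf 1-H_a}2\Big)\in\{0,1\}^{2q},\qquad \Phi(z^+,z^-)=\tfrac1qH^{\mathsf T}(z^+-z^-).$$
Writing $\mathbf 1_a$ for a unit vector, we have
$$\Phi\,\eta(a)=\mathbf 1_a,\qquad \Phi\Phi^{\mathsf T}=\tfrac2qI. \tag{1}$$

**Lemma 4.** Let $1\le k\le q$. There are words $g(P,w)\in\{0,1\}^{q^2+2kq}$, for $P\in\mathbb F_q^2$ and $w\in\{0,\dots,k\}$, and a real linear map $G$, all computable in time $\mathrm{poly}(q)$, such that:

1. $G\,g(P,w)=w\mathbf 1_P\in\mathbb R^{\mathbb F_q^2}$;
2. every row of $G$ has squared norm at most $3$;
3. for every $z$ there is $\alpha\in\mathbb R$ with $\|Gz-\alpha\mathbf 1\|^2\le3\|z\|^2$.

*Proof.* Choose $k$ parallel classes of lines in the plane $\mathbb F_q^2$, and number the $q$ lines in each class. Let $\ell_i(P)$ be the line of class $i$ through $P$. Write vectors as $z=(z_0,z_1,\dots,z_k)$, where $z_0$ is indexed by points and each other part has length $2q$.

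The zeroth part of $g(P,w)$ is the indicator of
$$\big(\ell_1(P)\cup\dots\cup\ell_w(P)\big)\setminus\{P\}.$$
For $i\ge1$, its $i$th part is $\eta(\ell_i(P))$ if $i\le w$, and zero otherwise. Set
$$(Gz)(Q)=\sum_{i=1}^k(\Phi z_i)(\ell_i(Q))-z_0(Q).$$

For $z=g(P,w)$, the sum counts the lines among $\ell_1(P),\dots,\ell_w(P)$ that contain $Q$. These lines meet only at $P$, which gives property 1. By (1), each row of $G$ has squared norm $1+2k/q\le3$.

For property 3, let $a_i$ be $\Phi z_i$ minus its mean. Two lines of different classes meet in exactly one point, so the functions $Q\mapsto a_i(\ell_i(Q))$ are pairwise orthogonal. Their squared norms are $q\|a_i\|^2\le2\|z_i\|^2$. After removing a constant, $Gz$ therefore has norm at most
$$\|z_0\|+\Big(2\sum_{i\ge1}\|z_i\|^2\Big)^{1/2}\le\sqrt3\,\|z\|.\qquad\square$$

Give each user a point $P(u)$ and a weight $w(u)$, and append $g(P(u),w(u))$ to $c_u$. We call these coordinates a *block*. Applying $G$ to the coalition's sum on a block gives the total weight of the colluders at every point.

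## 3. Proof of Theorem 1

Put $\kappa=\frac12\log\big(t/(1+\sigma^2)\big)$. Then $n^*=\Lambda/\kappa$ and $\kappa=\Theta_\varepsilon(\log t)$.

In Sections 3.1–3.3, the decoder receives $\sum_{u\in X}c_u$ plus independent centred Gaussian noise of variance at most $\sigma^2$. Section 3.4 returns to averages.

### 3.1 Transmitting sums of labels

**Lemma 5.** Partition the users into $J\ge t/\log^{10}t$ classes, and give each user an integer label $0\le W(u)<2^B$. If $\sigma>0$, assume $JB\le t^{O(1)}$. There is a code of length at most $(1+o(1))JB/\kappa$ with the following property. If the colluders' labels sum to less than $2^B$ in every class, then all $J$ sums can be recovered with probability $1-o(1)$. Encoding and decoding take time $\mathrm{poly}(t,J,B)$.

*Proof.* Take a power of two $q$ with $q^2=\Theta(t/\log^{13}t)$, and put
$$k=\lfloor q/\log t\rfloor,\qquad \Delta=1+\lceil\sigma\log t\rceil,\qquad R=\lfloor k/\Delta\rfloor.$$
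Then $\log R\ge\kappa-O(\log\log t)$.

Place at most $m=\lceil J/q^2\rceil$ classes at each point of the plane, numbered from $0$. A user in the $i$th class at a point gets the integer $2^{iB}W(u)<2^{mB}$. Write this integer in base $R$. Use one block for each digit position, giving digit $d$ the weight $\Delta d$. Since $J/q^2=\Omega(\log^3t)$, the length is
$$(q^2+2kq)\lceil mB/\log R\rceil\le(1+o(1))JB/\kappa.$$

To decode, apply $G$ and round to multiples of $\Delta$. If $\sigma=0$, there are no errors. Otherwise, by Lemma 4(2), each entry is wrong with probability at most $2\exp(-\log^2t/24)$, and there are only $t^{O(1)}$ entries.

The digit sums determine the sum of the colluders' integers at each point. The base-$2^B$ digits of that sum are the class sums. $\square$

A label may consist of several integer fields, provided each field has enough bits to hold its sum.

We choose the classes as follows. Let $J$ be a power of two, and put $\mu=t/J$ and $L=\lceil M/J\rceil$. Identify the users with distinct pairs $(a,x)\in\mathbb Z_J\times[L]$. Put $(a,x)$ in class $a+f(x)$, where $f:[L]\to\mathbb Z_J$ is $t$-wise independent and uniform.

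Within a class, $x$ determines the user. The *load* of a class is its number of colluders. It is a sum of independent Bernoulli variables, one for each $x$ occurring in $X$, and has mean at most $\mu$.

### 3.2 The sparse case

**Proposition 6.** Each fixed coalition can be recovered efficiently, with probability $1-o(1)$, using length at most
$$(1+o(1))\,t\,\big(\log(M/t)+O(\log\log t)\big)/\kappa.$$

*Proof.* Choose $J$ so that $\log^4t\le\mu<2\log^4t$, and let $s=\lceil(1+1/\log t)\mu\rceil$. By Chernoff's bound, all loads are at most $s$, except with probability at most $J\exp(-\log^2t/3)=o(1)$.

Choose a prime $p$ with $L<p\le2L$. Then $p>2\mu>s$. Give $(a,x)$ the label
$$(1,\ x\bmod p,\ x^2\bmod p,\ \dots,\ x^s\bmod p).$$
Each field sums to at most $sp$, so we may take
$$B=(s+1)\lceil\log(sp+1)\rceil=(1+o(1))\,\mu\,\big(\log(M/t)+O(\log\log t)\big).$$

For each class, Lemma 5 supplies the load and the first $s$ power sums, modulo $p$, of the colluders' values $x$. Since $p>s$, Newton's identities give the monic polynomial with exactly these roots. Finding its roots identifies the colluders. $\square$

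This length is at most $(1+o(1))n^*$ when $\log(M/t)>\sqrt{\log t}$.

### 3.3 The dense case

Suppose $\log(M/t)\le\sqrt{\log t}$. Choose $J$ so that $(\log t)^{1/4}\le\mu<2(\log t)^{1/4}$, and put
$$s=\lfloor\mu+\mu^{2/3}\rfloor,\qquad K=\sum_{i\le s}\binom Li,\qquad \rho=t/M\le\tfrac12.$$

Under the product Bernoulli$(\rho)$ measure, every subset of $[L]$ of size at most $s$ has probability at least $\rho^s(1-\rho)^{L-s}$. Also, $Js=(1+o(1))t$ and $J(L-s)\le M-t+J$, where $J=o(t)$. Hence
$$J\log K\le(1+o(1))\Big(t\log\frac1\rho+(M-t)\log\frac1{1-\rho}\Big)=(1+o(1))\Lambda.$$
In particular, $\log K=O((\log t)^{3/4})$, so $K=t^{o(1)}$.

Independently of $f$, choose independent uniform integers $W(x)\in[0,\lceil K\log^5t\rceil)$ for $x\in[L]$. Give $(a,x)$ the label $(1,W(x))$. With probability $1-o(1)$, every load is at most $\log^2t$. Thus Lemma 5 applies with $B=\log K+O(\log\log t)$. Since $J\log\log t=o(t)$, the length is at most $(1+o(1))n^*$.

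For each class of load at most $s$, search all $K$ subsets of size at most $s$ for those with the observed $W$-sum. Accept the answer if it is unique. When the sums are correct, every accepted answer is correct.

Fix a colluder $(a,x)$. Conditioning on $f(x)$ and applying Chernoff's bound shows that its class has load above $s$ with probability at most $\exp(-\Omega(\mu^{1/3}))\le\log^{-5}t$. Conditional on $f$, a second subset has the same $W$-sum with probability at most $\log^{-5}t$. By Markov's inequality, with probability $1-o(1)$ at most $t'=\lceil t/\log^3t\rceil$ colluders are missed.

Append an independent code from Proposition 6, with parameters $(t',\varepsilon/2)$ in place of $(t,\varepsilon)$. The missed set is independent of this code and its noise. Subtract the words of the identified colluders, and recover the rest. Since $M\le t^2$, the extra length is $O_\varepsilon(t')=o(n^*)$.

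### 3.4 Unknown coalition size

For each $r\le t$, run the preceding decoder on $ry$. When $r=|X|$, this is the coalition's sum with noise of variance at most $\sigma^2$. We obtain at most $t$ candidate coalitions, including $X$ with probability $1-o(1)$.

Append the rows of a fresh binary matrix $V$. It has $m=\lceil t^{1-\varepsilon/2}\rceil=o(n^*)$ independent rows, each $2t$-wise independent and uniform. Output the candidate whose average is closest to $y$ on these rows.

For a wrong candidate $X'$, the vector
$$z=\frac{\mathbf 1_X}{|X|}-\frac{\mathbf 1_{X'}}{|X'|} \tag{2}$$
has an entry of absolute value at least $1/t$. Each entry of $Vz$ therefore has absolute value at least $1/(2t)$ with probability at least $1/2$. It follows that $\|Vz\|^2\ge m/(16t^2)$, except with probability at most $\exp(-m/8)$.

This suffices when $\sigma=0$. When $\sigma>0$, the noise makes $X'$ at least as close as $X$ with probability at most $\exp(-m/(128\sigma^2))$. A union bound over the candidates proves part (a).

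### 3.5 The converse

This is the standard entropy argument. Take $X$ uniform among the $t$-sets and, by averaging, fix the code. The sum $S_i$ in coordinate $i$ is hypergeometric, with variance at most $t/4$. The maximum-entropy bounds for integer and real variables give
$$I(S_i;y_i)\le\min\Big\{\tfrac12\log\big(2\pi\mathrm e(\tfrac t4+\tfrac1{12})\big),\ \tfrac12\log\big(1+\tfrac t{4\sigma^2}\big)\Big\}\le\kappa+O(1).$$
The second term is omitted if $\sigma=0$. By Fano's inequality and independence of the noise,
$$(1-o(1))\Lambda\le I(X;y)\le\sum_iI(S_i;y_i)\le n(\kappa+O(1)).$$
This proves part (b). $\square$

## 4. Proof of Theorem 2

We may assume $t\ge t_0$ for a large absolute constant $t_0$. For smaller $t$, use the code for $t_0$ colluders and $\max(M,2t_0)$ users, and adjust $C$ and $c$.

We first make the weighted sums of Section 2 exactly recoverable under adversarial noise. We then choose weighted sums that identify every coalition.

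### 4.1 Two standard expander lemmas

**Lemma 7.** Let $1\le r\le N$, $T\ge2^{20}r$, and $D=8d$ with $d=\lceil\log(2N/r)\rceil$. Choose independent functions $f_1,\dots,f_D:[N]\to[T]$, each $r$-wise independent and uniform. With probability at least $0.999$,
$$\sum_j|f_j(S)|>\tfrac78D|S|\qquad\text{whenever }1\le|S|\le r. \tag{3}$$

*Proof.* Fix $S$ of size $s$ and expose its $Ds$ values in turn. Each repeats an earlier value of the same function with conditional probability at most $s/T$. Thus (3) fails for $S$ with probability at most
$$2^{Ds}(s/T)^{ds}\le(2^{-12}s/r)^{ds}.$$
There are at most $(2^{d+1}r/s)^s$ such sets. The total failure probability is at most $\sum_{s\ge1}2^{-10s}<0.001$. $\square$

Call a pair $(u,j)$, with $u\in S$, *shared in $S$* if $f_j(u)\in f_j(S\setminus\{u\})$. A fibre of size $a\ge2$ contributes $a\le2(a-1)$ shared pairs. So (3) implies that
$$\text{fewer than }D|S|/4\text{ pairs are shared in }S. \tag{4}$$

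**Lemma 8.** For $1\le r\le N/2$, one can sample a binary matrix $F$ with $N$ columns and $O(r\log(N/r))$ rows that has the following property with probability at least $0.999$. For every prime $p$, every $x\in\mathbb F_p^N$ with at most $r$ nonzero entries can be recovered from $Fx$ in time $\mathrm{poly}(N,\log p)$.

*Proof.* Apply Lemma 7 with $2r$ in place of $r$ and $T=2^{21}r$. Let $Fx$ list the sums of $x$ over all fibres of all $f_j$. Estimate $x_u$ by the strict majority value of the $D$ sums containing it, or by zero if there is none. Call the estimate $\hat x$.

Let $S=\operatorname{supp}x$ and $s=|S|\ge1$. A wrongly estimated $u$ has at least $D/2$ fibres meeting $S\setminus\{u\}$. If a set $S'$ of $s$ entries were wrongly estimated, at least $Ds/2\ge D|S\cup S'|/4$ pairs would be shared in $S\cup S'$. This contradicts (4).

Thus $x-\hat x$ has smaller support than $x$. Subtract $F\hat x$ and repeat, at most $r$ times. $\square$

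### 4.2 Exact sums under adversarial noise

Let $q\ge t^{1/3}$ be a power of two. A *weighted partition* assigns each user to one of $q^2/2$ buckets and gives the user an integer weight in $[0,q^{1/4}]$. Its *bucket sums* are the total weights of the colluders in each bucket.

**Lemma 9.** There is an absolute constant $c_1>0$ for which the following holds. Given $m$ weighted partitions, put $N=mq^2/2$. With probability at least $0.998$, one can construct a code of length $26N$ such that, for every coalition $X$, all $N$ bucket sums can be computed from $\sum_{u\in X}c_u+\xi$ whenever $\|\xi\|^2\le c_1N$. Apart from evaluating the partitions, all computations take time $\mathrm{poly}(N)$.

*Proof.* Let $v(u)\in\mathbb Z^N$ be the contribution of user $u$ to the bucket sums, and let $v=\sum_{u\in X}v(u)$. The entries of $v$ lie in $[0,q^4]$.

*Step 1: recover almost all entries.* Use one block for each partition, with $k=q$ and $\Delta=\lfloor q^{3/4}\rfloor$. Split the plane into pairs of points, one pair $(P,P')$ per bucket. Place the bucket's users at $P$, multiplying their weights by $\Delta$, and leave $P'$ empty.

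If $z$ is the received block, estimate the bucket sum by rounding
$$\big((Gz)(P)-(Gz)(P')\big)/\Delta.$$
The constant in Lemma 4(3) cancels. Before rounding, the total squared error over all buckets is therefore at most $6\|\xi\|^2/\Delta^2$. For $c_1\le1/100$, the rounded estimate $\hat v$ differs from $v$ in at most
$$24\|\xi\|^2/\Delta^2\le N/q^{3/2}$$
entries.

*Step 2: transmit syndromes exactly.* Let $F$ be the matrix of Lemma 8 for $r=\lceil N/q^{3/2}\rceil$. It has $O(Nq^{-3/2}\log q)$ rows. Pad it with zero rows to $N_1=N/q$ rows.

For a small absolute constant $\gamma>0$, Lemma 8 also gives a matrix with $2N_1$ columns and at most $N_1$ rows that corrects $\lfloor\gamma N_1\rfloor$ errors. For each prime $p$, its kernel contains the image of an injective linear map
$$E_p:\mathbb F_p^{N_1}\to\mathbb F_p^{2N_1}.$$

By Bertrand's postulate, there are five distinct primes in $(q/32,q]$. Their product exceeds $q^4$, since $q$ is large. For each of these primes and each symbol $a\in\{0,\dots,p-1\}$ of $E_pFv(u)$, append $\eta(a)$ to $c_u$. This adds $20N$ coordinates to the $6N$ of Step 1.

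At any symbol position, apply $\Phi$ and round. By (1), this gives the exact histogram of the colluders' symbols, unless the noise there has squared norm at least $q/8$. For $c_1\le\gamma/8$, at most $\gamma N_1$ positions are exceptional. A histogram determines the sum of the symbols modulo $p$. We can therefore correct the errors in $E_pFv$ and obtain $Fv\bmod p$.

*Step 3: correct the estimate.* Apply Lemma 8 to $F(v-\hat v)$ to obtain $v\bmod p$ for each of the five primes. The Chinese remainder theorem gives $v$. $\square$

### 4.3 A hash table of cost $O(t/\log t)$

For a power of two $q\ge2^{24}$, let $b$ be the largest power of two with $64^b\le q^{1/4}$. Choose the least such $q$ for which
$$T:=bq^2/2\ge2^{21}t.$$
Then $b=\Theta(\log t)$ and $q^2=\Theta(t/\log t)$.

Let $\mathcal Z$ be the set of nonnegative integer vectors of length $b$ with sum at most $2b$. Its size is $\binom{3b}b\le8^b$. Choose integers $\omega_1,\dots,\omega_b\in[0,64^b)$ so that $z\mapsto\sum_i\omega_iz_i$ is injective on $\mathcal Z$.

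This can be done greedily in polynomial time. There are fewer than $64^b$ nonzero differences of elements of $\mathcal Z$. Each difference whose last nonzero entry is the $i$th excludes at most one value of $\omega_i$.

Divide each bucket into $b$ *cells*, giving $T$ cells in all. Given a map from users to cells, its *table* consists of two weighted partitions. In the first, every user has weight $1$. In the second, a user in the $i$th cell of a bucket has weight $\omega_i$. The bucket sums reveal:

- the number of colluders in every bucket;
- the number in every cell of each bucket containing at most $2b$ colluders.

*Mark* the occupied cells of these latter buckets, and all cells of the other buckets. Every colluder's cell is marked. No bucket has more marked cells than colluders, so at most $t$ cells are marked.

### 4.4 Tracing from the tables

Let $h=\lceil\log(M/t)\rceil\ge1$. There are at most $(\mathrm eM/t)^t\le2^{3ht}$ coalitions. We use $9h$ tables. By Lemma 9, they cost
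$$\Theta(hq^2)=\Theta(\Lambda/\log t)$$
coordinates, and we may work with their exact bucket sums.

**Finding a short list.** Regard the users as leaves of a forest of $t$ complete binary trees of depth $h$. Independently for each level $i\in[h]$, hash its nodes to the $T$ cells with a $(t+ht)$-wise independent uniform function. Table $i$ places each user in the cell of its level-$i$ ancestor.

Declare that all roots *survive*. Any other node survives if its parent survives and its cell is marked. Call a non-root node *true* if it is a colluder or an ancestor of one, and *false* otherwise. Every true node survives.

We claim that, with probability at least $0.99$, fewer than $ht$ false nodes survive for every coalition.

Fix $X$ and condition on the hash values of the true nodes. This fixes the marked cells. If at least $ht$ false nodes survive, let $U$ be the first $ht$ of them in breadth-first order. The parent of each member of $U$ is a root, a true node or a member of $U$.

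Such a set is specified by answering, in breadth-first order, a membership question for each child of a root, a true node or a member of the set. There are at most $2(t+2ht)\le6ht$ questions, and hence at most $2^{6ht}$ such sets. For each set, all its cells are marked with probability at most $(t/T)^{ht}\le2^{-21ht}$. Summing also over coalitions gives failure probability at most $2^{-12ht}$, proving the claim.

Searching only the children of surviving nodes now produces, in polynomial time, a list of at most $t+ht$ users containing $X$.

**Shortening the list.** For the other $D=8h$ tables, use the functions of Lemma 7 with $N=M$ and $r=2t$. Keep only the listed users whose cells are marked in all these tables. The remaining list $S$ still contains $X$.

We have $|S|<2t$. Otherwise, a subset of size $2t$ would occupy at most $Dt$ cells in total, contradicting (3).

**Deciding each listed user.** Suppose $S\ne\emptyset$. By (4), in some table more than $3|S|/4$ members of $S$ share their cell with no other member of $S$. In that table, the buckets containing more than $2b$ members of $S$ have fewer than $|S|/2$ cells altogether.

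Hence some $u\in S$ is alone in its cell and lies in a bucket with at most $2b$ members of $S$. Decoding that bucket tells us whether $u\in X$. If it is, subtract its contribution from all tables. In either case, remove $u$ from $S$ and repeat. This recovers $X$.

### 4.5 Unknown coalition size

**Lemma 10.** Let $V$ have $m=256\lceil ht/\log t\rceil$ independent rows, each a $2t$-wise independent uniform binary vector of length $M$. With probability $1-o(1)$, every vector $z$ of the form (2), for distinct coalitions $X,X'$, satisfies
$$\|Vz\|\ge\frac{\sqrt m}{4t}.$$

*Proof.* Obtain $\tilde V$ by replacing the zeros of $V$ by $-1$. The entries of $z$ sum to zero, so $\tilde Vz=2Vz$. Let $d=|X\triangle X'|$. The entries of $z$ on $X\triangle X'$ have absolute value at least $1/t$.

*Case 1: $d\ge t^{1/4}$.* Erdős's Littlewood–Offord inequality [22] states that a sum of $d$ independent random signs, with coefficients of absolute value at least $a$, lies in a given open interval of length $2a$ with probability at most $2^{-d}\binom d{\lfloor d/2\rfloor}\le d^{-1/2}$.

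Thus each entry of $\tilde Vz$ has absolute value below $1/t$ with probability at most $t^{-1/8}$. The probability that at least half do so is at most
$$2^mt^{-m/16}\le t^{-m/32}\le2^{-8ht}.$$
There are at most $2^{6ht}$ pairs of coalitions. With probability $1-o(1)$, all pairs in this case therefore satisfy $\|\tilde Vz\|\ge\sqrt{m/2}/t$.

*Case 2: $d<t^{1/4}$.* By Hoeffding's inequality, all pairs of distinct columns of $\tilde V$ have inner product at most $m/(4t^{1/4})$ in absolute value, except with probability at most
$$M^2\exp\big(-m/(32\sqrt t)\big)=o(1).$$
Here we used $\log M\le h+\log t$.

Choose $u\in X\triangle X'$ with $|z_u|$ maximal. The entries of $z$ on $X\cap X'$ are equal, and all entries sum to zero. Hence $\|z\|_1\le2d|z_u|$. For the column $\tilde V_u$,
$$|\langle\tilde V_u,\tilde Vz\rangle|\ge m|z_u|-\frac m{4t^{1/4}}\|z\|_1\ge\frac m{2t}.$$
By Cauchy–Schwarz, $\|\tilde Vz\|\ge\sqrt m/(2t)$. $\square$

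Append these rows to the code. Its total length is $n=\Theta(\Lambda/\log t)$, and both parts occupy a constant fraction of it. For sufficiently small $c$, the assumption $\|e\|\le c\sqrt n/t$ implies both that $|X|e$ meets the noise bound of Lemma 9 and that $\|e\|<\sqrt m/(8t)$.

For every $r\le t$, run the decoder of Sections 4.2–4.4 on $ry$. One resulting candidate is $X$. By Lemma 10, it is the unique candidate coalition whose average on the appended rows is closest to $y$.

The failure probabilities of the construction sum to less than $0.1$. This proves Theorem 2. $\square$

## 5. Proof of Theorem 3

Take a power of two $q$ such that $\mu=t/q^2$ lies in $[\log^4t,4\log^4t)$. Put
$$k=\lfloor q/\log t\rfloor,\qquad s=\lceil(1+1/\log t)\mu\rceil,\qquad s'=s+\lceil\log^2t\rceil.$$
Choose a prime $p\in(k/2,k]$, and make three independent random choices:

- a $t$-wise independent uniform point $P(u)\in\mathbb F_q^2$ for each user;
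- a pairwise independent uniform tag $\tau(u)\in\mathbb F_{p^5}$ for each user;
- an independent uniform vector $\nu(\tau)\in\{0,1\}^{s'}$ for each possible tag.

For a fixed $X$, the following hold with probability $1-o(1)$. Each point has at most $s$ colluders, by Chernoff's bound. The colluders' tags are distinct and nonzero, since $p^5=t^{5/2-o(1)}$. At each point, their vectors $\nu(\tau(u))$ are linearly independent over $\mathbb Q$, since even dependence modulo $2$ has probability at most $2^{s-s'}$. Assume these events, none of which depends on $\lambda$.

All blocks will use the points $P(u)$. By linearity, a block reveals $\sum_{P(u)=P}\lambda_uw(u)$ for every $P$. We decode one point at a time.

**Recovering tags and coefficients.** Write $(1,\tau,\dots,\tau^{2s-1})$ as a vector of $10s$ coordinates over $\mathbb F_p$, and lift its entries to $\{0,\dots,p-1\}$. These vectors are the columns of an integer matrix $R$. Using $10s$ blocks, we obtain $a=Rx$, where the $s$-sparse rational vector $x$ has entry $\lambda_u$ at position $\tau(u)$.

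Modulo $p$, any $2s$ columns of $R$ are independent, and Reed–Solomon syndrome decoding recovers any $s$-sparse vector in polynomial time. We lift this decoder to $\mathbb Q$.

Maintain a set $S\subseteq\operatorname{supp}x$, initially empty. Choose $|S|$ rows on which the columns in $S$ form a matrix invertible modulo $p$. Let $z$ be the rational vector supported in $S$ for which $Rz$ agrees with $a$ on those rows. If $Rz=a$, then $z=x$.

Otherwise, multiply $a-Rz$ by the power of $p$ that makes it $p$-integral and nonzero modulo $p$. The columns in $\operatorname{supp}x$ are independent modulo $p$, so the same power makes $x-z$ $p$-integral and nonzero modulo $p$. Syndrome decoding finds this reduction.

Its support lies in $\operatorname{supp}x$. It cannot lie in $S$, because its syndrome vanishes on the chosen rows. Add its support to $S$ and repeat. After at most $s$ enlargements, we have $x$.

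**Recovering identities.** Write each user's number in base $k$. For each digit position, let $d(u)$ be the digit of $u$, and use $s'$ blocks whose weights are the entries of $d(u)\nu(\tau(u))$. At each point we obtain
$$\sum_u\lambda_ud(u)\nu(\tau(u)).$$
For the users with $\lambda_u\ne0$, the vectors $\nu(\tau(u))$ are now known and are independent. Solve for $\lambda_ud(u)$ and divide by the known $\lambda_u$. This gives every digit of every contributing user.

The total length is
$$(q^2+2kq)\Big(10s+s'\Big\lceil\frac{\log M}{\log k}\Big\rceil\Big)=(2+o(1))\frac{t\log M}{\log t}+O(t).\qquad\square$$
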